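\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tilt}{Tilt}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tq}{\tilde q}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
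\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Deformations of quantum group categories in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the deformations of the category of tilting modules for the quantum group of any simple Lie algebra, including types $E$ and $F$. Unless $q$ lies on a short list of roots of unity, all of order at most $6$, every monoidal deformation over an Artinian local ring is obtained from a unique lift of $q$. The deformation need not be pivotal or braided, and the ground field may have any characteristic not dividing twice the determinant of the Cartan matrix. This extends a theorem of Snyder and Spencer on pivotal deformations of quantum $G_2$.
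\end{abstract}

\maketitle

\section{Introduction}

Let $\fg$ be a simple Lie algebra, and let $\Tilt(k,q)$ be the category of tilting modules for Lusztig's quantum group of $\fg$ over a field $k$ at a parameter $q\in k^\times$. When $q$ is not a root of unity, this is the category of all finite-dimensional type $1$ representations. Lifting $q$ to an element $\tq$ of an Artinian local ring $R$ with residue field $k$ gives a deformation $\Tilt(R,\tq)$. This paper shows that there are no other deformations.

The closest earlier result is due to Snyder and Spencer.

\begin{theorem}\cite{SS}\label{thm:SS}
Let $\fg$ be of type $G_2$, let $k=\mathbb{C}$, and suppose that $q$ does not have order $3$, $4$, $6$, $8$, $16$, or $24$. Then each pivotal infinitesimal deformation of $\Tilt(k,q)$ is obtained by moving the parameter in Kuperberg's skein relations.
\end{theorem}

Their proof runs Kuperberg's recognition theorem \cite{Kup} over a ring. At roots of unity it also uses work in progress of Ostrik and Snyder to identify the skein category with the tilting category. They expect skein theory to handle the classical types but not types $E$ and $F$, and they note that the classification for general $\fg$ is missing from the literature even at generic $q$. We treat all types at once. Write $P$ and $Q$ for the weight and root lattices.

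\begin{theorem}\label{thm:main}
Let $\fg$ be any simple Lie algebra, and let $k$ be an algebraically closed field whose characteristic does not divide $2|P/Q|$. Let $q\in k^\times$ satisfy
\[
q^2\neq 1 \ \text{ in types } A,D,E;\qquad q^4\neq1\ \text{ in types } B,C,F;\qquad q^4\ne1,\ q^6\neq1\ \text{ in type } G.
\]
For every Artinian local ring $R$ with residue field $k$, the map $\tq\mapsto\Tilt(R,\tq)$ is a bijection from the lifts of $q$ in $R$ to the equivalence classes of monoidal deformations of $\Tilt(k,q)$ over $R$.
\end{theorem}

A monoidal deformation may change the composition, the tensor product of morphisms, and the associator. Asking for more structure does not change the answer.

\begin{corollary}\label{cor:ribbon}
Under the same hypotheses, the lifts of $q$ also classify the pivotal deformations, the braided deformations, and the ribbon deformations of $\Tilt(k,q)$ with its standard structures.
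\end{corollary}

For $G_2$, Theorem \ref{thm:main} removes the pivotal hypothesis from Theorem \ref{thm:SS} at every $q\neq\pm1$, adds the orders $8$, $16$, and $24$, and does not need the skein description. It does not cover $q=\pm1$, which Theorem \ref{thm:SS} does. We also do not address the second result of \cite{SS}, on Deligne's $S_t$.

Snyder and Spencer record a suggestion, which they credit to Etingof and ChatGPT, that the generic case should be accessible through Davydov--Yetter cohomology \cite{CY,Dav}. We follow this suggestion. At roots of unity the composition can deform as well, so we use a larger complex, which is defined in Section \ref{sec:complex}.

\begin{theorem}\label{thm:cohomology}
Under the hypotheses of Theorem \ref{thm:main}, the deformation cohomology of $\Tilt(k,q)$ has dimensions $0,0,1$ in degrees $1,2,3$. If $q$ is not a root of unity, these are the dimensions of its Davydov--Yetter cohomology groups.
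\end{theorem}

The proof has three steps. The braiding and Ringel duality express the deformation cohomology through the homology of the reflection equation algebra. That algebra localizes to the even part of the De Concini--Kac quantum group. The first terms of the Bernstein--Gelfand--Gelfand complex then reduce the third homology to symmetric tensors on the weight lattice, and the Serre relations cut these down to a line.

Several related results are known. At $q=1$ in characteristic zero the deformation theory goes back to Drinfeld \cite{Dri}, and Chen \cite{Chen} gives a derived version. The reconstruction theorems of \cite{KW,TW,MW} classify semisimple categories over a field with fusion rules of classical type or type $G_2$, assuming a braiding outside type $A$. Bichon \cite{Bic} computed the bialgebra cohomology of cosemisimple quantum $SL_2$, a rank one counterpart of Theorem \ref{thm:cohomology}. Drupieski \cite{Dru} computed the cohomology ring of the algebra $U_q(\fg)$ for an indeterminate $q$, with partial results for its specializations. This is close to our third step, but we need small roots of unity and positive characteristic, so we argue directly. Our first step is a version for tilting modules of the known relation between deformation cohomology and extensions in the Drinfeld center \cite{GHS,FGS,Chen}. The second step is not new: see \cite{JL,Maj} and, at roots of unity, Losev, Tsymbaliuk, and Vu \cite{LTV}. We include a short proof in the form we need.

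Section \ref{sec:background} fixes conventions and states the results we quote. The three steps occupy Sections \ref{sec:complex}, \ref{sec:even}, and \ref{sec:homology}, and Section \ref{sec:deformations} proves the statements above. A reader who knows the reflection equation algebra can skip Section \ref{sec:even} apart from its first definition.

\subsection*{Authorial and AI statement}
This paper was written by Claude, an AI system. No proof depends on a computer calculation.

\section{Background}\label{sec:background}

\subsection{Quantum groups and tilting modules}

Let $\alpha_i$ and $\omega_i$, for $i=1,\dots,\operatorname{rank}\fg$, be the simple roots and fundamental weights. Short roots have $(\alpha,\alpha)=2$. Put $d_i=(\alpha_i,\alpha_i)/2$, $a_{ij}=(\alpha_i,\alpha_j)/d_i$, $m=\max d_i$, and $N=|P/Q|$. The hypotheses of Theorem \ref{thm:main}, which are in force throughout, say that
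\[
2N\in k^\times\qquad\text{and}\qquad q^{2s}\neq1\quad\text{for }1\le s\le m.
\]
Choose an $N$th root of $q$. This gives a homomorphism $\cA\to k$ with $v\mapsto q$, where
\[
\cA=\ZZ\bigl[\tfrac1{2N},\,v^{\pm1/N},\,(v^{2s}-1)^{-1}:1\le s\le m\bigr].
\]
Let $\KK$ be the fraction field of $\cA$. Write $v_i=v^{d_i}$, $\{z\}=z-z^{-1}$, and $[s]_i=\{v_i^s\}/\{v_i\}$. Each $\{v_i\}$ is a unit of $\cA$, and so is $[s]_i$ when $1\le s\le-a_{ij}$ for some $j$. The simple roots are a basis of $P\otimes\cA$ and of $P_k=P\otimes k$.

We use the conventions of \cite{Jan} for the quantum group $\bU$ over $\KK$. Its generators are $E_i$, $F_i$, and $K_\lambda$ for $\lambda\in P$, and we put $K_i=K_{\alpha_i}$. The coproduct sends $E_i$ to $E_i\otimes1+K_i\otimes E_i$ and $F_i$ to $F_i\otimes K_i^{-1}+1\otimes F_i$. The counit is $\varepsilon$, and the left adjoint action is written $u\cdot a$. Thus $E_i\cdot a=E_ia-(K_i\cdot a)E_i$.

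Let $E^{\ba}$ and $F^{\ba}$ be the PBW monomials for a fixed reduced word, of weights $\pm|\ba|$, and let $E^{(\ba)}$ and $F^{(\ba)}$ be their divided power versions. The latter are bases of the two halves of Lusztig's integral form \cite{Lus90}, so the elements $F^{(\ba)}E^{(\bb)}1_\lambda$ span the modified integral form $\dot U$. The Drinfeld pairing satisfies $(F^{(\ba)},E^{\bb})=\delta_{\ba\bb}\gamma_{\ba}^{-1}$, where $\gamma_{\ba}\in\cA^\times$ is a product of a sign, a power of $v$, and factors $\{v_i\}$. On vectors $x$ and $y$ of weights $\lambda$ and $\nu$, the braiding is
\begin{equation}\label{eq:braiding}
\beta(x\otimes y)=v^{-(\lambda,\nu)}\sum_{\ba}\gamma_{\ba}F^{(\ba)}y\otimes E^{\ba}x
=v^{-(\lambda,\nu)}\sum_{\ba}\gamma_{\ba}F^{\ba}y\otimes E^{(\ba)}x .
\end{equation}
These two formulas are in \cite[Chapters 7 and 8]{Jan}.

For a commutative ring $R$ and $\tq\in R^\times$, let $\Rep(R,\tq)$ be the monoidal category of unital modules for $\dot U$ at $v=\tq$ that are finite free over $R$. If the specialization extends to $\cA\to R$, this category has its standard ribbon structure, with braiding \eqref{eq:braiding}. An object of $\Rep(k,q)$ is \emph{tilting} if it has both a filtration by Weyl modules $\Delta(\lambda)$ and a filtration by dual Weyl modules $\nabla(\lambda)$. We quote the following facts, which hold for any field and any $q$.

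\begin{enumerate}
\item[(T1)] Let $\pi$ be a finite set of dominant weights that is closed downward in the dominance order. The image $S(\pi)$ of $\dot U$ in the endomorphisms of the sum of the simple $\bU$-modules with highest weights in $\pi$ is finite free over $\ZZ[v^{\pm1}]$. Each object of $\Rep(R,\tq)$ is a module over $S_R(\pi)=S(\pi)\otimes R$ for large $\pi$. The algebra $S_k(\pi)$ is quasi-hereditary, with standard and costandard modules $\Delta(\lambda)$ and $\nabla(\lambda)$ for $\lambda\in\pi$. See \cite[Chapters 29 and 31]{Lus} and \cite{Doty}.
\item[(T2)] Tilting modules are closed under duals and tensor products. See \cite[Chapter 27]{Lus} and \cite{Par}.
\item[(T3)] If $X$ has a Weyl filtration and $Y$ has a dual Weyl filtration, then $\Ext^{>0}(X,Y)=0$. An $S_k(\pi)$-module with a Weyl filtration embeds in a tilting $S_k(\pi)$-module so that the cokernel has a Weyl filtration. For $\Delta(\lambda)$ one can take the indecomposable tilting module $T(\lambda)$, whose highest weight $\lambda$ has multiplicity one. The dual statements also hold. See \cite{Rin}.
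\item[(T4)] If $T=\bigoplus_{\lambda\in\pi}T(\lambda)$ and $S'=\End_{S_k(\pi)}(T)$, then $\End_{S'}(T)=S_k(\pi)$ and $\Ext_{S'}^{>0}(T,T)=0$. See \cite{Rin}.
\end{enumerate}

Unadorned $\Ext$ groups are taken among locally finite $\dot U$-modules over $k$, that is, among comodules over $\varinjlim S_k(\pi)^*$. For finite-dimensional modules they are the direct limits of the $\Ext$ groups over the algebras $S_k(\pi)$.

\subsection{Deformations}

From now on $R$ is a commutative Artinian local ring with maximal ideal $\fm$ and residue field $k$, and maps between such rings induce the identity on $k$. As in \cite{SS}, we call an $R$-linear category \emph{finite free} if its morphism spaces are finite free $R$-modules.

\begin{definition}
A \emph{monoidal deformation} over $R$ of a $k$-linear monoidal category $\cT$ is a finite free $R$-linear monoidal category $\cC$ together with a monoidal equivalence $\cC/\fm\simeq\cT$. An \emph{equivalence} of deformations is an $R$-linear monoidal equivalence whose reduction is monoidally isomorphic to the identity of $\cT$. Pivotal, braided, and ribbon deformations are defined in the same way. A deformation over $k[h]/h^2$ is called \emph{first order}.
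\end{definition}

By Nakayama's lemma, a morphism in a finite free category is invertible if its reduction is. Likewise, a linear functor between finite free categories is an equivalence if its reduction is. We can ignore unit constraints, because an equivalence compatible with tensor products and associators is automatically compatible with units.

\begin{lemma}\label{lem:strict}
Let $J\subset\fm$ be an ideal, and let $\cC$ and $\cC'$ be finite free $R$-linear monoidal categories.
\begin{enumerate}
\item Any monoidal equivalence $\Phi\colon\cB\to\cC/J$ is the reduction of a monoidal equivalence $\tilde\cB\to\cC$ with $\tilde\cB/J=\cB$.
\item If $\cC/J=\cC'/J$, then a monoidal functor $\cC\to\cC'$ whose reduction is isomorphic to the identity is isomorphic to one whose reduction equals the identity.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), give $\tilde\cB$ the objects of $\cB$ and the morphism spaces $\Hom_{\cC}(\Phi X,\Phi Y)$. Lift the isomorphisms $\Phi X\otimes\Phi Y\to\Phi(X\otimes Y)$ to $\cC$, and transport the tensor product of morphisms and the associator along the lifts. For (2), lift the components of the isomorphism and conjugate the functor by them.
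\end{proof}

\begin{definition}
If $\tq\in R$ lifts $q$, let $\Tilt(R,\tq)$ be the full subcategory of $\Rep(R,\tq)$ on the modules whose reduction is tilting.
\end{definition}

\begin{lemma}\label{lem:family}
The category $\Tilt(R,\tq)$ is a monoidal deformation of $\Tilt(k,q)$. Up to equivalence of deformations, its formation commutes with base change in $R$.
\end{lemma}
\begin{proof}
Let $\tilde X$ and $\tilde Y$ be objects with reductions $X$ and $Y$, and take $\pi$ large. The standard complex $\Hom_R(S_R(\pi)^{\otimes\bullet}\otimes\tilde X,\tilde Y)$ consists of finite free $R$-modules, and its reduction computes $\Ext_{S_k(\pi)}(X,Y)$. Since $\Ext^1$ vanishes, the zeroth cohomology $\Hom(\tilde X,\tilde Y)$ is free and commutes with base change. The successive obstructions to lifting a tilting module $X$ to $R$ lie in $\Ext^2_{S_k(\pi)}(X,X)=0$, so every object lifts. The last claim follows from Nakayama's lemma.
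\end{proof}

\section{The deformation complex}\label{sec:complex}

Let $\cT$ be a small strict model of $\Tilt(k,q)$, for example one whose objects are finite lists of tilting modules. Complexes that combine the Hochschild and Davydov--Yetter differentials appear in \cite{Shr,PS}. We use the following version.

A \emph{$p$-string} is a sequence $\bg=(X_0\xrightarrow{g_1}\cdots\xrightarrow{g_p}X_p)$ in $\cT$. Write $|\bg|$ for its composite, which is the identity if $p=0$. Strings of equal length can be tensored termwise.

\begin{definition}
An element of $C^{n,p}$ assigns to each $n$-tuple of $p$-strings $\bg^1,\dots,\bg^n$ a morphism $X_0^1\otimes\dots\otimes X_0^n\to X_p^1\otimes\dots\otimes X_p^n$, linearly in each of the $np$ morphisms involved. Define $d'\colon C^{n,p}\to C^{n+1,p}$ by
\begin{multline*}
d'c(\bg^1,\dots,\bg^{n+1})=|\bg^1|\otimes c(\bg^2,\dots,\bg^{n+1})+\sum_{r=1}^n(-1)^rc(\dots,\bg^r\otimes\bg^{r+1},\dots)\\
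+(-1)^{n+1}c(\bg^1,\dots,\bg^n)\otimes|\bg^{n+1}|.
\end{multline*}
Viewing an $n$-tuple of strings as one string in $\cT^{n}$, let $d''\colon C^{n,p}\to C^{n,p+1}$ be the Hochschild differential
\[
d''c(g_1,\dots,g_{p+1})=c(g_2,\dots,g_{p+1})\circ g_1-c(g_2g_1,g_3,\dots)+\dots+(-1)^{p+1}g_{p+1}\circ c(g_1,\dots,g_p),
\]
where in the outer terms a tuple of morphisms acts through its tensor product. These differentials commute. The \emph{deformation cohomology} $H^*(\cT)$ is the cohomology of the total complex, with differential $d'+(-1)^nd''$.
\end{definition}

If $\cT$ is semisimple, the cohomology of $d''$ is concentrated at $p=0$, where it consists of the natural endomorphisms of the $n$-fold tensor product. In that case $H^*(\cT)$ is Davydov--Yetter cohomology.

\begin{lemma}\label{lem:cocycle}
Each first order deformation of $\cT$ is described by a $3$-cocycle, and cohomologous cocycles describe equivalent deformations. Base change along $h\mapsto ah$ multiplies the cocycle by $a$.
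\end{lemma}
\begin{proof}
By Lemma \ref{lem:strict} we may assume that the reduction equals $\cT$. Identify each morphism space with $\Hom_{\cT}(X,Y)\otimes k[h]/h^2$, matching identity morphisms. The coefficients of $h$ in the composition, the tensor product of morphisms, and the associator are cochains $c^{1,2}$, $c^{2,1}$, and $c^{3,0}$. Associativity of composition, the interchange law, naturality of the associator, and the pentagon axiom say respectively that
\[
d''c^{1,2}=0,\qquad d'c^{1,2}=d''c^{2,1},\qquad d'c^{2,1}=d''c^{3,0},\qquad d'c^{3,0}=0.
\]
Thus $(-c^{1,2},c^{2,1},c^{3,0})$ is a cocycle, and it scales with $h$. Suppose that two such cocycles differ by the coboundary of $(b^{0,2},b^{1,1},b^{2,0})$. Since $d'b^{0,2}=0$, their difference is
\[
(-d''b^{1,1},\ d'b^{1,1}+d''b^{2,0},\ d'b^{2,0}).
\]
The first component says that $g\mapsto g+hb^{1,1}(g)$ is a functor between the two deformations. The other two say that $\id+hb^{2,0}$ is a monoidal structure on this functor.
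\end{proof}

We next recall the reflection equation algebra \cite{Maj}. For modules $X,Y,X',Y'$, define the natural isomorphism
\[
\mu=\beta_{Y^*\otimes X,\,Y'^*}\otimes\id_{X'}\colon\ (Y^*\otimes X)\otimes(Y'^*\otimes X')\longrightarrow(Y\otimes Y')^*\otimes(X\otimes X').
\]
It is associative by the hexagon axioms and naturality of $\beta$. For $g\colon X\to Y$ let $\hat g=\ev_Y(\id\otimes g)\colon Y^*\otimes X\to k$. Naturality of $\beta$ with respect to $\hat g$ gives
\begin{equation}\label{eq:hat}
\widehat{g\otimes g'}\circ\mu=\hat g\otimes\hat g'.
\end{equation}
Similarly, for any morphism $\psi\colon Z\otimes Y\to Y$, naturality with respect to $\psi$ and $\ev_{X'}$ gives an equality of maps $Z\otimes X'^*\otimes Y\otimes X'\to Y$:
\begin{multline}\label{eq:slide}
(\ev_{X'}\otimes\id)(\id\otimes\beta_{Y,X'})(\id\otimes\psi\otimes\id)(\beta_{Z,X'^*}\otimes\id\otimes\id)\\
=\psi\,(\id\otimes\ev_{X'}\otimes\id)(\id\otimes\id\otimes\beta_{Y,X'}).
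\end{multline}

\begin{definition}
Let $\cO=\varinjlim S_k(\pi)^*$ be the space of matrix coefficients. It is the coend of $X^*\otimes X$ over $\Rep(k,q)$, and so it is a locally finite module. The \emph{reflection equation algebra} is $\cO$ with the product induced by $\mu$ and the augmentation $\varepsilon$ induced by $\ev$.
\end{definition}

The product and augmentation are module maps. Hence the homology groups $\Tor_b^{\cO}(k,k)$ of the bar complex $\cO^{\otimes\bullet}$ are locally finite modules.

\begin{proposition}\label{prop:ss}
The space $\cO$ is also the coend of $X^*\otimes X$ over $\cT$, and there is a first quadrant spectral sequence
\[
E_2^{a,b}=\Ext^a\bigl(\Tor_b^{\cO}(k,k),\,k\bigr)\ \Longrightarrow\ H^{a+b}(\cT).
\]
\end{proposition}
\begin{proof}
Consider the simplicial module
\[
B_p=\bigoplus_{X_0,\dots,X_p\in\cT}X_p^*\otimes X_0\otimes\Hom(X_0,X_1)\otimes\dots\otimes\Hom(X_{p-1},X_p),
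\]
with the trivial action on the $\Hom$ factors. It maps to $\cO$ by sending $\xi\otimes x\otimes\bg$ to the matrix coefficient of $\xi$ and $|\bg|x$. We claim that $B_\bullet$ is a resolution of $\cO$. Take the subcomplex in which all $X_r$ are $S_k(\pi)$-modules. By Morita invariance its homology is $\Tor^{S'}_*(T^*,T)=\Ext^*_{S'}(T,T)^*$, in the notation of (T4). This is $S_k(\pi)^*$ in degree zero and vanishes otherwise. The union over $\pi$ gives the claim. In degree zero this is the statement about the coend.

Make $B_p$ an associative algebra using $\mu$ and the termwise tensor product of strings. The face maps and the map to $\cO$ are multiplicative, because $\mu$ is natural. The bar differentials of the augmented algebras $B_p$, together with the diagonal face maps, make $(B_p^{\otimes n})_{n,p}$ a double complex. Let $G_\bullet$ be its total complex. By the Eilenberg--Zilber and K\"unneth theorems, $B_\bullet^{\otimes n}$ resolves $\cO^{\otimes n}$ for each $n$. Therefore $H_b(G_\bullet)=\Tor_b^{\cO}(k,k)$ as modules.

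Rigidity and the iterates of $\mu$ identify $C^{n,p}$ with the space of module maps $B_p^{\otimes n}\to k$. By naturality of $\mu$, the differential $d''$ is dual to the simplicial differential. The inner terms of $d'$ are dual to the inner terms of the bar differential because $\mu$ is associative, and the outer terms match by \eqref{eq:hat}. So $H^*(\cT)$ is the cohomology of $\Hom(G_\bullet,k)$. Each $G_b$ is a direct sum of tilting modules by (T2), so $\Ext^{>0}(G_b,k)=0$ by (T3). Hence $\Hom(G_\bullet,k)$ computes the hyper-Ext of $G_\bullet$ into $k$, and the stated spectral sequence is the usual one for hyper-Ext.
\end{proof}

\section{The even De Concini--Kac algebra}\label{sec:even}

In this section we replace $\cO$ by an algebra that has Verma modules.

\begin{definition}
Put $f_i=F_iK_i$. Let $U^+$, $U^-$, and $U^0$ be the $\cA$-subalgebras of $\bU$ generated by the $E_i$, by the $f_i$, and by the $K_{2\lambda}$ for $\lambda\in P$, respectively. Let $U$ be the algebra they generate together, and let $U_k=U\otimes_{\cA}k$.
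\end{definition}

We have
\begin{equation}\label{eq:Ef}
E_i\cdot f_j=E_if_j-v^{-(\alpha_i,\alpha_j)}f_jE_i=\delta_{ij}\frac{K_{2\alpha_i}-1}{\{v_i\}}.
\end{equation}
A monomial of weight $-\nu$ in the $f_i$ equals the same monomial in the $F_i$, times $K_\nu$, times a power of $v$ that depends only on $\nu$. In particular the $f_i$ satisfy the Serre relations. Write $f^{\bb}=F^{\bb}K_{|\bb|}$.

\begin{lemma}\label{lem:even}
The monomials $E^{\ba}$ and $f^{\bb}$ are $\cA$-bases of $U^+$ and $U^-$, and $U$ is the tensor product of $U^+$, $U^-$, and $U^0$ in any order. The adjoint action of each $E_i^{(s)}$ preserves $U$.
\end{lemma}
\begin{proof}
The $\cA$-span of the $E^{\ba}$ is the lattice dual to the negative half of Lusztig's form. Since the coproduct preserves Lusztig's form, this lattice is a subalgebra, and so it contains $U^+$. Conversely, the denominators in the formulas for the braid group automorphisms are the units $[s]_i!$ with $s\le-a_{ij}$. These automorphisms therefore preserve the $\cA$-algebra generated by all $E_i$, $F_i$, and $K_\lambda$. By the triangular decomposition that algebra meets the positive half of $\bU$ in $U^+$, so all root vectors lie in $U^+$. The argument for $U^-$ is the same. The tensor product decompositions follow from \eqref{eq:Ef} and the triangular decomposition of $\bU$.

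It suffices to check the last claim on generators. For $j\neq i$, the element $E_i^{(s)}\cdot E_j$ vanishes when $s>-a_{ij}$, and otherwise $[s]_i!$ is a unit. With $\lambda_i=(\lambda,\alpha_i)/d_i$, induction on $s$ gives
\[
E_i^s\cdot(E_i^tK_{2\lambda})=\prod_{r=0}^{s-1}\bigl(1-v_i^{2(t+\lambda_i+r)}\bigr)E_i^{t+s}K_{2\lambda},
\]
and the product is divisible by $[s]_i!$. This handles $E_i$ and $K_{2\lambda}$. By \eqref{eq:Ef}, the only case left is
\[
E_i^s\cdot f_i=\{v_i\}^{-1}\prod_{r=2}^s(1-v_i^{2r})\,E_i^{s-1}K_{2\alpha_i}\qquad(s\ge2),
\]
which is also divisible by $[s]_i!$.
\end{proof}

\begin{proposition}\label{prop:localize}
There is an isomorphism $\Tor^{\cO}_*(k,k)\cong\Tor^{U_k}_*(k,k)$ that preserves weights and commutes with every $E_i^{(s)}$.
\end{proposition}
\begin{proof}
For $\phi\in\varinjlim S_{\cA}(\pi)^*$, define the finite sum
\[
\rho(\phi)=\sum_{\ba,\bb,\lambda}\gamma_{\ba}\gamma_{\bb}\,v^{(\lambda+|\bb|,|\bb|)}\,\phi\bigl(F^{(\ba)}E^{(\bb)}1_\lambda\bigr)\,E^{\ba}f^{\bb}K_{-2\lambda-2|\bb|}\ \in U.
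\]
Suppose that $\phi$ is the matrix coefficient of $\xi\otimes x\in X^*\otimes X$. Using the two forms of \eqref{eq:braiding}, we see that $\rho(\phi)$ acts on any finite-dimensional type $1$ $\bU$-module $Y$ by
\[
y\longmapsto(\xi\otimes\id)\,\beta_{Y,X}\beta_{X,Y}(x\otimes y).
\]
These modules are jointly faithful \cite[5.11]{Jan}. The formula defines a module map $\psi\colon X^*\otimes X\otimes Y\to Y$, so $\rho$ is equivariant for the adjoint action. The double braiding of $X\otimes X'$ with $Y$ is
\[
(\id\otimes\beta_{Y,X'})(\beta_{Y,X}\beta_{X,Y}\otimes\id)(\id\otimes\beta_{X',Y}),
\]
so \eqref{eq:slide} shows that $\rho$ takes the product $\mu$ to the product of $U$. Taking $Y$ trivial shows that $\rho$ preserves augmentations. Specializing, we obtain a map of augmented algebras $\rho\colon\cO\to U_k$ that preserves weights and commutes with the $E_i^{(s)}$. It is injective, because the $F^{(\ba)}E^{(\bb)}1_\lambda$ span $\dot U$ and the monomials in the sum are linearly independent in $U_k$.

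Let $x$ be the highest weight vector of $\Delta(\omega_i)$, and let $x^*$ and $(F_ix)^*$ be the coordinate functionals of the weight spaces spanned by $x$ and $F_ix$. Up to nonzero scalars, $\rho$ sends
\[
x^*\otimes x\mapsto K_{-2\omega_i},\qquad (F_ix)^*\otimes x\mapsto E_iK_{-2\omega_i},\qquad x^*\otimes F_ix\mapsto f_iK_{-2\omega_i}.
\]
So $U_k$ is generated by $\cO$ and the inverse of $K=\prod_iK_{-2\omega_i}\in\cO$. As $K$ commutes with each weight vector up to a nonzero scalar, $U_k$ is the Ore localization of $\cO$ at $K$, and hence is flat over $\cO$. Since $\varepsilon(K)=1$, we have $U_k\otimes_{\cO}k=k$. By flat base change, the map of bar complexes induced by $\rho$ is a quasi-isomorphism.
\end{proof}

\section{Homology in low degrees}\label{sec:homology}

For a $U$-module $M$ we use the bar complex $U^{\otimes p}\otimes M$, with differential
\begin{multline*}
\partial(a_1|\cdots|a_p|x)=\varepsilon(a_1)(a_2|\cdots|a_p|x)+\sum_{r=1}^{p-1}(-1)^r(a_1|\cdots|a_ra_{r+1}|\cdots|a_p|x)\\
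+(-1)^p(a_1|\cdots|a_{p-1}|a_px).
\end{multline*}
Write $t_p(M)=\Tor_p^{U_k}(k,M\otimes k)$ for its homology after specializing to $k$. Our goal is the following.

\begin{proposition}\label{prop:low}
\leavevmode
\begin{enumerate}
\item $t_1(k)=0$.
\item $t_2(k)_{s\alpha_i}=0$ for all $i$ and all $s\in\ZZ$.
\item The quotient of $t_3(k)_0$ by the subspaces $E_i^{(s)}\,t_3(k)_{-s\alpha_i}$, for all $i$ and all $s\geq1$, has dimension at most one.
\end{enumerate}
\end{proposition}

\subsection{Verma modules}

A \emph{weight module} is a graded module in which $K_{2\lambda}$ acts in weight $\nu$ by $v^{2(\lambda,\nu)}$. Let $M(\lambda)$ be the Verma module, induced from the rank one weight module of weight $\lambda$ for $U^0U^+$. It is a lattice in the Verma module for $\bU$. If $x$ is its generator, then $E_i^{(s)}ax=(E_i^{(s)}\cdot a)x$, so $E_i^{(s)}$ acts on $M(\lambda)$. Through the coproduct and the adjoint action it then acts on the bar complex of $M(\lambda)$ by chain maps.

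Put $M_0=M(0)$ and $M_j=M(-\alpha_j)$, with generators $x_0$ and $x_j$. Let $L=\bigoplus_{j\geq1}M_j$, and define $\iota\colon L\to M_0$ by $x_j\mapsto f_jx_0$. We get exact sequences
\begin{equation}\label{eq:BGG}
0\to M'\to M_0\xrightarrow{x_0^*}\cA\to0,\qquad 0\to L'\to L\xrightarrow{\iota}M'\to0.
\end{equation}
The maps commute with the $E_i^{(s)}$. Both sequences split over $\cA$, so they remain exact over $k$. Let $Q_+$ be the monoid generated by the simple roots.

\begin{lemma}\label{lem:verma}
\leavevmode
\begin{enumerate}
\item $t_p(M_0)_0=H_p(P,k)=\Lambda^pP_k$, and $t_p(M_0)_{s\alpha_i}=0$ for $s\neq0$.
\item For $j\geq1$ we have $t_p(M_j)_0\cong\Lambda^{p-1}P_k$. For $s>0$ we have $t_1(M_j)_{s\alpha_i}=0$, and the bar complex of $M_j$ over $\cA$ is acyclic in weight $-s\alpha_i$.
\item $t_0(L')_\nu=t_1(L')_\nu=0$ for all $\nu\in Q_+$.
\end{enumerate}
\end{lemma}
\begin{proof}
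The algebra $U$ is free over $U^0U^+=U^+\rtimes P$. Shapiro's lemma and the Hochschild--Serre spectral sequence give
\[
H_a\bigl(P,\ \Tor_b^{U^+_k}(k,k)_{\nu-\lambda}\bigr)\ \Longrightarrow\ t_{a+b}(M(\lambda))_\nu,
\]
where $P$ acts by the character $q^{2(-,\nu)}$. The same holds over $\cA$. When $\nu=\pm\alpha_i$ all terms vanish, over $k$ and over $\cA$, because $\omega_i$ acts by $v_i^{\pm2}$ and $v_i^2-1$ is a unit.

The bar complex of $U^+$ has weights in $Q_+$. In weights proportional to $\alpha_i$ it is the bar complex of a polynomial ring in $E_i$, whose homology is a line of weight $0$ in degree $0$ and a line of weight $\alpha_i$ in degree $1$. This proves (1) and the first claim of (2). The weight $\alpha_j-s\alpha_i$ lies in $Q_+$ only if $s\alpha_i=\alpha_j$, which proves the last claim of (2). Since the $E_i$ generate $U^+$, the groups $\Tor_0$ and $\Tor_1$ of $U^+_k$ vanish in heights at least $2$. Hence
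\begin{equation}\label{eq:height}
t_1(M(\lambda))_\nu=0\quad\text{if $\nu-\lambda$ has height at least $2$},
\end{equation}
which finishes (2).

For (3), let $M$ be any weight module over $k$ whose weights lie in $-Q_+$ and have height at most $-2$. The module $L'\otimes k$ is an example. Then $t_0(M)_\nu=0$, since $t_0(M)$ is a quotient of $M$. Restrict $M$ to $U^0U^+$ and induce back up. The result surjects onto $M$, and it is a directed union of modules with finite filtrations by Verma modules $M(\lambda)$, where each $\lambda$ is a weight of $M$. So its $t_1$ vanishes in weight $\nu$ by \eqref{eq:height}. The kernel of the surjection satisfies the same condition on weights as $M$, so its $t_0$ vanishes in weight $\nu$. The long exact sequence gives $t_1(M)_\nu=0$.
\end{proof}

To compute the effect of $\iota$ on homology we need explicit cocycles. Let $\chi\in\Hom(P,\cA)$. Deform $M(\lambda)$ over $\cA[h]/h^2$ by letting $K_{2\nu}$ act on the generator by $v^{2(\nu,\lambda)}(1+h\chi(\nu))$, and identify the result with $M(\lambda)\oplus hM(\lambda)$ as a $U^-$-module. Then $a\in U$ acts as $a+hD_\chi(a)$, where
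\[
D_\chi(ab)=D_\chi(a)b+aD_\chi(b),\qquad D_\chi(K_{2\nu})=\chi(\nu)K_{2\nu}.
\]
The operator $D_\chi(a)$ has the same weight as $a$. On $M_0$, equation \eqref{eq:Ef} gives
\begin{equation}\label{eq:DE}
\{v_j\}D_\chi(E_j)f_jx_0=\chi(\alpha_j)x_0.
\end{equation}
Define $\eta_j\in\Hom(P,\cA)$ by $\eta_j(\alpha_i)=\delta_{ij}$. By the Leibniz rule above, the following are cocycles on the bar complexes of $M_0$ and $M_j$, respectively:
\begin{align*}
\theta_{\chi_1,\dots,\chi_p}(a_1|\cdots|a_p|x)&=x_0^*\bigl(D_{\chi_1}(a_1)\cdots D_{\chi_p}(a_p)x\bigr),\\
\varphi_{j,\chi}(a|b|x)&=x_0^*\bigl(D_{\eta_j}(a)\,\iota(D_\chi(b)x)\bigr).
\end{align*}
We extend $\varphi_{j,\chi}$ by zero to the other summands of $L$. Restricting to $U^0$ shows that $\theta_{\chi_1,\dots,\chi_p}$ sends $\lambda_1\wedge\dots\wedge\lambda_p\in t_p(M_0)_0$ to $\det(\chi_r(\lambda_s))$.

\begin{lemma}\label{lem:wedge}
The map $t_p(L)_0\to t_p(M_0)_0$ is surjective for $p\geq1$. There is an identification $t_2(L)_0=P_k\otimes P_k$ under which $t_2(M_j)_0=\alpha_j\otimes P_k$ and $\varphi_{j,\chi}(\alpha_j\otimes\lambda)=\chi(\lambda)$. It turns $t_2(L)_0\to t_2(M_0)_0$ into the wedge product.
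\end{lemma}
\begin{proof}
Given $\lambda_2,\dots,\lambda_p\in P$, put $y_1=\{v_j\}E_j$ and $y_r=K_{2\lambda_r}$ for $r\ge2$. Let
\[
Z_j(\lambda_2,\dots,\lambda_p)=\sum_{\sigma\in\mathfrak{S}_p}\sgn(\sigma)\,c_\sigma\,(y_{\sigma(1)}|\cdots|y_{\sigma(p)}|x_j),
\]
where $c_\sigma$ is the product of $v^{2(\lambda_r,\alpha_j)}$ over those $r$ for which $y_r$ stands to the right of $y_1$. This is a cycle. Indeed, the inner faces cancel in pairs, the outer faces involving $y_1$ vanish, and the face that deletes an initial $y_r$ cancels the face that applies a final $y_r$ to $x_j$.

By \eqref{eq:DE}, the value of $\theta_{\chi_1,\dots,\chi_p}$ on $\iota Z_j(\lambda_2,\dots,\lambda_p)$ is $\det(\chi_r(\lambda_s))$ with $\lambda_1=\alpha_j$. So this cycle maps to $\alpha_j\wedge\lambda_2\wedge\dots\wedge\lambda_p$, and such elements span $\Lambda^pP_k$. Since $D_\chi(E_j)x_j=0$, we also have $\varphi_{j,\chi}(Z_j(\lambda))=\chi(\lambda)$. The cocycles $\varphi_{j,\chi}$ therefore define a surjection $t_2(M_j)_0\to P_k$ taking $Z_j(\lambda)$ to $\lambda$. It is an isomorphism by Lemma \ref{lem:verma}(2).
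\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:low}(1) and (2)]
We have $t_1(k)=I/I^2$, where $I\subset U_k$ is the augmentation ideal. The relation $K_{2\omega_i}E_i=q^{2d_i}E_iK_{2\omega_i}$ puts $E_i$ in $I^2$, and similarly $f_i\in I^2$. By \eqref{eq:Ef} we get $K_{2\alpha_i}-1\in I^2$. The map $\lambda\mapsto K_{2\lambda}-1$ is additive modulo $I^2$, and the $\alpha_i$ span $P_k$. So $I=I^2$.

For (2), let $\nu=s\alpha_i$ with $s\geq0$. There is an exact sequence
\[
t_2(M')_\nu\to t_2(M_0)_\nu\to t_2(k)_\nu\to t_1(M')_\nu\to t_1(M_0)_\nu,
\]
and $t_1(L)_\nu\to t_1(M')_\nu$ is surjective by Lemma \ref{lem:verma}(3). If $s>0$, both neighbors of $t_2(k)_\nu$ vanish by Lemma \ref{lem:verma}. If $s=0$, the first map is surjective by Lemma \ref{lem:wedge}. The last map is then injective, because $t_1(L)_0\to t_1(M_0)_0$ is a surjection between spaces of the same dimension. Finally, $t_2(k)$ is a locally finite module by Proposition \ref{prop:localize}. Its set of weights is thus stable under the Weyl group, which settles $s<0$.
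\end{proof}

\subsection{The Serre relations}

By Lemma \ref{lem:wedge} with $p=3$, the first sequence in \eqref{eq:BGG} identifies $t_3(k)_0$ with the kernel of $t_2(M')_0\to t_2(M_0)_0$. By Lemma \ref{lem:verma}(3), the map $t_2(L)_0\to t_2(M')_0$ is surjective. Let $\mathsf{Sym}\subset P_k\otimes P_k$ be the space of symmetric tensors, which is the kernel of the wedge product. Then $\iota$ induces a surjection
\begin{equation}\label{eq:sym}
\mathsf{Sym}\longrightarrow t_3(k)_0.
\end{equation}

\begin{lemma}\label{lem:serre}
Let $i\neq j$ and $n=1-a_{ij}$. There is a tensor
\[
r_{ij}=c\,(\alpha_i\otimes\alpha_j+\alpha_j\otimes\alpha_i)+c'\,\alpha_i\otimes\alpha_i
\]
whose image under \eqref{eq:sym} lies in $E_i^{(n)}t_3(k)_{-n\alpha_i}$. Here $c\neq0$, and if $a_{ij}=-1$ then also $c'\neq0$.
\end{lemma}
\begin{proof}
\emph{Step 1: construction.} Let
\[
\Psi(E)=\sum_{s=0}^n(-1)^s\genfrac{[}{]}{0pt}{}{n}{s}_iE_i^{n-s}E_jE_i^s
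\]
be the Serre polynomial. It is the expansion of $E_i^n\cdot E_j$ as a noncommutative polynomial. Sorting monomials by their first or last letter, write
\[
\Psi(E)=E_i\Psi_i^++E_j\Psi_j^+,\qquad\Psi(f)=\Psi_i^-f_i+\Psi_j^-f_j.
\]
Thus $\Psi_j^+=(-1)^nE_i^n$ and $\Psi_j^-=f_i^n$. For $l\in\{i,j\}$ put $w_l=\Psi_l^-x_l\in M_l$, and let $w=w_i+w_j$. The Serre relation says that $\iota(w)=0$. The vector $w_j=f_i^nx_j$ is singular because $(-\alpha_j,\alpha_i)/d_i=n-1$. As $\iota$ is injective on $M_i$, the vector $w_i$ is singular too. These modules are torsion free over $\cA$, so all $E_i^{(s)}$ with $s>0$ kill $w_i$ and $w_j$.

It follows that $(E_j|w)$ is a cycle of weight $-n\alpha_i$. By Lemma \ref{lem:verma}(2), it equals $\partial\zeta$ for a $2$-chain $\zeta$ of that weight with coefficients in $M_i\oplus M_j$, defined over $\cA$. The chain $E_i^{(n)}\zeta$ is a cycle, since its boundary is $(E_i^{(n)}\cdot E_j|w)=0$. Let $r_{ij}\in t_2(L)_0$ be its class.

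Since $\iota(w)=0$, the chain $\iota\zeta$ is a cycle with coefficients in $M'$. Its class comes from an element $z\in t_3(k)_{-n\alpha_i}$, because $t_2(M_0)_{-n\alpha_i}=0$. The connecting map commutes with $E_i^{(n)}$. Hence $r_{ij}$ lies in $\mathsf{Sym}$, and \eqref{eq:sym} sends it to $E_i^{(n)}z$. As $r_{ij}$ is symmetric and lies in $\alpha_i\otimes P_k+\alpha_j\otimes P_k$, it remains to show two things:
\begin{enumerate}
\item[(a)] its $M_j$-component is a nonzero multiple of $\alpha_j\otimes\alpha_i$;
\item[(b)] if $n=2$, its $M_i$-component is a nonzero multiple of $\alpha_i\otimes(\alpha_i+\alpha_j)$.
\end{enumerate}

\emph{Step 2: a formula for the components.} By Lemma \ref{lem:wedge}, the components are determined by the values $\varphi_{l,\chi}(E_i^{(n)}\zeta)$. These lie in $\cA$, so we may compute them over $\KK$, where $[n]_i!$ is invertible. Define
\[
\Gamma(a_1|\cdots|a_p|x)=\sum_{r=0}^p(-1)^r(K_i\cdot a_1|\cdots|K_i\cdot a_r|E_i|a_{r+1}|\cdots|a_p|x).
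\]
This is the usual homotopy for an inner action: the identity $E_i\cdot a=E_ia-(K_i\cdot a)E_i$ gives $\partial\Gamma+\Gamma\partial=-E_i$. Put $y=E_i^{n-1}\cdot E_j$, so that $\partial(E_i^{n-1}\zeta)=(y|w)$. Modulo boundaries,
\[
-E_i^n\zeta\equiv\Gamma(y|w)=(E_i|y|w)-(K_i\cdot y|E_i|w).
\]
For nonempty monomials $a,b,b'$ in $E_i$ and $E_j$, the boundary of $(a|b|b'|w)$ shows that $(ab|b'|w)\equiv(a|bb'|w)$. Also $E_iy-(K_i\cdot y)E_i=\Psi(E)$ as noncommutative polynomials. Therefore
\[
-E_i^n\zeta\equiv(E_i|\Psi_i^+|w)+(E_j|\Psi_j^+|w).
\]
For $l,l'\in\{i,j\}$, the vector $D_\chi(\Psi_{l'}^+)w_l\in M_l$ has weight $-\alpha_{l'}$, so it vanishes unless $l'=l$. Define $\sigma_l(\chi)\in\cA$ by the equation
\[
\Psi_l^+\Psi_l^-x_l=h\,\sigma_l(\chi)\,x_l
\]
in the deformation of $M_l$ along $\chi$. There is no constant term because $w_l$ is singular. Using \eqref{eq:DE}, we obtain
\begin{equation}\label{eq:component}
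\varphi_{l,\chi}(E_i^{(n)}\zeta)=-\frac{\sigma_l(\chi)}{\{v_l\}\,[n]_i!}.
\end{equation}

\emph{Step 3: evaluation.} Over $\KK[h]/h^2$, the deformed module is the Verma module for $\bU$ in which $K_\nu$ acts on $x_l$ by $v^{-(\nu,\alpha_l)}(1+h\chi(\nu)/2)$. Replacing each $f$ by $F$ in $\Psi_l^-$ only multiplies $\sigma_l(\chi)$ by a fixed power of $v$, since there is no constant term. We make this replacement.

For $l=j$, the element $K_i$ acts on $x_j$ by $A=v_i^{n-1}(1+h\chi(\alpha_i)/2)$, and
\[
E_i^nF_i^nx_j=[n]_i!\prod_{s=0}^{n-1}\frac{\{Av_i^{-s}\}}{\{v_i\}}\,x_j=h\,\frac{[n]_i!\,[n-1]_i!}{\{v_i\}}\,\chi(\alpha_i)\,x_j.
\]
The factor $[n]_i!$ cancels in \eqref{eq:component}, and $[n-1]_i!$ is a unit of $\cA$. This proves (a).

Now let $n=2$ and $l=i$. Write $u=v_i$ and $[2]=u+u^{-1}$. The elements $K_i$ and $K_j$ act on $x_i$ by $A=u^{-2}(1+h\chi(\alpha_i)/2)$ and $B=u(1+h\chi(\alpha_j)/2)$. Expanding,
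\[
(E_iE_j-[2]E_jE_i)(F_jF_i-[2]F_iF_j)x_i=\frac{\{A\}\{uB\}-2[2]\{A\}\{B\}+[2]^2\{uA\}\{B\}}{\{v_i\}\{v_j\}}\,x_i.
\]
In the numerator, the coefficients of $h\chi(\alpha_i)/2$ and $h\chi(\alpha_j)/2$ are
\[
\{u\}\bigl(([2]^2-2)([2]-2[2])+[2]^3\bigr)\quad\text{and}\quad\{u\}\bigl(-[2]([2]^2-2)+2[2]^3-[2]^3\bigr).
\]
Both equal $2[2]\{u\}$. So the whole expression is $h\,[2]\{v_j\}^{-1}\chi(\alpha_i+\alpha_j)\,x_i$. The factor $[2]$ cancels in \eqref{eq:component}, which proves (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:low}(3)]
It suffices to show that $\mathsf{Sym}$ modulo all the $r_{ij}$ is spanned by one element. In this quotient, $r_{ij}$ makes $\alpha_i\otimes\alpha_j+\alpha_j\otimes\alpha_i$ a multiple of $\alpha_i\otimes\alpha_i$. If $i$ and $j$ are adjacent and $d_j\geq d_i$, then $a_{ji}=-1$, so $r_{ji}$ makes $\alpha_j\otimes\alpha_j$ a multiple of $\alpha_i\otimes\alpha_i$ as well. Fix a short simple root $\alpha$. Every node of the Dynkin diagram can be reached from $\alpha$ by a path along which root lengths do not decrease. Hence $\alpha\otimes\alpha$ spans the quotient.
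\end{proof}

\begin{remark}
The factor $[n]_i!$ vanishes at some of the allowed parameters, for example when $q^2=-1$ in the simply laced types. Using the divided power $E_i^{(n)}$ is what lets the argument reach these roots of unity.
\end{remark}

\section{Deformations of the tilting category}\label{sec:deformations}

We first show that a deformation remembers its parameter. The parameter can be read off from a bigon and a square.

\begin{proposition}\label{prop:injective}
If $\Tilt(R,\tq_1)$ and $\Tilt(R,\tq_2)$ are equivalent deformations, then $\tq_1=\tq_2$.
\end{proposition}
\begin{proof}
Let $Z$ be a tilting module whose weights are all at most $\lambda$, with $\dim Z_\lambda=1$. An endomorphism of $Z$ that vanishes on $Z_\lambda$ factors through $Z/\Delta(\lambda)$, which has a Weyl filtration. By (T3) it then factors through a tilting module that does not have the weight $\lambda$. Now let $\tilde Z$ be a lift of $Z$ to $\Tilt(R,\tq)$. Let $I\subset\End(\tilde Z)$ consist of the morphisms that factor through an object whose reduction does not have the weight $\lambda$. By Lemma \ref{lem:family} and Nakayama's lemma, $\End(\tilde Z)=R\cdot\id+I$. So the scalar $\langle g\rangle$ by which $g\in\End(\tilde Z)$ acts in weight $\lambda$ is the unique scalar with $g-\langle g\rangle\id\in I$. It is therefore preserved by equivalences of deformations.

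Let $\alpha$ be a short simple root and $\omega$ the corresponding fundamental weight. Put $X=T(\omega)$ and $Y=T(2\omega-\alpha)$. For a module $Z$ whose weights are at most $n\omega$, let $\tau_nZ$ be the sum of its weight spaces with weights in $n\omega+\ZZ\alpha$. This is a module for the quantum $\mathfrak{sl}_2$ attached to $\alpha$, and $\tau_{n+n'}(Z\otimes Z')=\tau_nZ\otimes\tau_{n'}Z'$. By symmetry of weights under the reflection in $\alpha$, the module $V=\tau_1X$ is the standard representation of rank two, and $\tau_2Y$ is trivial of rank one. The same holds for lifts of $X$ and $Y$. The maps between $V\otimes V$ and the trivial module are the multiples of the Temperley--Lieb cup and cap. For these, both zigzags are the identity and the circle is $-(\tq+\tq^{-1})$.

Over $k$, the cup is a vector of weight $2\omega-\alpha$ in $X\otimes X$ that is killed by every $E_j^{(s)}$ with $s>0$. It gives a map $\Delta(2\omega-\alpha)\to X\otimes X$, which extends by (T3) to a map $\cup\colon Y\to X\otimes X$. Dually, there is a map $\cap\colon X\otimes X\to Y$ with $\tau_2(\cap)$ equal to the cap. Fix these two maps.

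Choose any lifts of $X$, $Y$, $\cup$, and $\cap$ to $\Tilt(R,\tq)$. Then $\tau_2(\cup)$ and $\tau_2(\cap)$ are multiples of the cup and cap, and the product $a$ of the two scalars is congruent to $1$ modulo $\fm$. Computing on the highest weight spaces of $Y$ and $X\otimes Y$ gives
\[
\langle\cap\circ\cup\rangle=-a(\tq+\tq^{-1}),\qquad
\bigl\langle(\id\otimes\cap)(\cup\otimes\id)(\cap\otimes\id)(\id\otimes\cup)\bigr\rangle=a^2.
\]
Since $2$ is invertible and $a\equiv1$, these two scalars determine $a$ and then $\tq+\tq^{-1}$. An equivalence of deformations carries lifts to lifts and preserves both scalars. Thus $\tq_1+\tq_1^{-1}=\tq_2+\tq_2^{-1}$, that is, $(\tq_1-\tq_2)(\tq_1\tq_2-1)=0$. The second factor is a unit because $q^2\neq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cohomology}]
Write $W_b=\Tor_b^{\cO}(k,k)$. We combine the spectral sequence of Proposition \ref{prop:ss} with Propositions \ref{prop:localize} and \ref{prop:low}. The row $b=0$ vanishes in positive degrees by (T3), and the row $b=1$ vanishes because $W_1=0$.

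The module $W_2$ has no weights in any $\ZZ\alpha_i$, so $\Hom(W_2,k)=0$. In an extension $0\to k\to W\to W_2\to0$, the weight zero space of $W$ is $k$, and $W$ has no weights $s\alpha_i$ with $s\neq0$. Projection onto weight zero therefore commutes with all $E_i^{(s)}$ and $F_i^{(s)}$, and it splits the extension. So $\Ext^1(W_2,k)=0$.

It follows that $H^1(\cT)=H^2(\cT)=0$ and that $H^3(\cT)$ embeds in $\Hom(W_3,k)$. The latter has dimension at most one by Proposition \ref{prop:low}(3). By Proposition \ref{prop:injective}, the deformation $\Tilt(k[h]/h^2,q+h)$ is not equivalent to the trivial one. By Lemma \ref{lem:cocycle}, its cocycle is nonzero in $H^3(\cT)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Injectivity is Proposition \ref{prop:injective}. We have just seen that the cocycle of $\Tilt(k[h]/h^2,q+h)$ spans $H^3(\cT)$. By Lemmas \ref{lem:cocycle} and \ref{lem:family}, every first order deformation is therefore equivalent to $\Tilt(k[h]/h^2,q+ah)$ for some $a\in k$.

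We pass to general $R$ by Schlessinger's fiber product argument \cite{Sch}, using induction on the length of $R$. Let $\cC$ be a deformation over $R\neq k$. Choose a nonzero $\kappa\in\fm$ with $\fm\kappa=0$, and put $J=R\kappa$. By induction there is a lift $\tq_0\in R$ of $q$ such that $\cC$ and $\cC_0=\Tilt(R,\tq_0)$ are equivalent modulo $J$. By Lemma \ref{lem:strict} we may assume that $\cC/J=\cC_0/J$. Let $\cE$ be the monoidal category with the same objects, whose morphisms are the pairs of morphisms in $\cC_0$ and $\cC$ that agree modulo $J$. It is a deformation over the ring
\[
R'=R\times_{R/J}R\ \cong\ R\times_k k[h]/h^2,\qquad(r,\,r+a\kappa)\longmapsto(r,\,\bar r+ah).
\]

A finite free category over $R\times_kk[h]/h^2$ is the fiber product of its base changes to $R$ and to $k[h]/h^2$. A deformation is determined up to equivalence by these two base changes. Indeed, by Lemma \ref{lem:strict} we can arrange that the equivalences over the two factors both reduce to the identity of $\cT$, and then they glue.

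The base change of $\cE$ to the factor $R$ is $\cC_0$. Its base change to $k[h]/h^2$ is equivalent to $\Tilt(k[h]/h^2,q+ah)$ for some $a$. So $\cE$ is equivalent to $\Tilt(R',\tq')$, where $\tq'=(\tq_0,\tq_0+a\kappa)\in R\times_{R/J}R$. Base change along the second projection of $R\times_{R/J}R$ gives $\cC\simeq\Tilt(R,\tq_0+a\kappa)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ribbon}]
As $N$ is invertible, the chosen $N$th root of $q$ lifts uniquely to an $N$th root of $\tq$. So $\Tilt(R,\tq)$ has a standard ribbon structure that lifts the one on $\cT$. A ribbon structure is determined by its braiding and pivotal structure. By Theorem \ref{thm:main}, it is enough to show that each of these has only one lift. By induction on length, we may assume that two given lifts agree modulo an ideal $J=R\kappa$ as above.

Two such pivotal structures differ by a monoidal automorphism $\id+\kappa s$ of the identity functor. Here $s$ is a natural endomorphism of the identity of $\cT$ with $s_{X\otimes X'}=s_X\otimes\id+\id\otimes s_{X'}$. Since $\cO$ is the coend over $\cT$, it defines a map $\hat s\colon\cO\to k$. By \eqref{eq:hat},
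\begin{equation}\label{eq:derivation}
\hat s(\phi\phi')=\hat s(\phi)\varepsilon(\phi')+\varepsilon(\phi)\hat s(\phi').
\end{equation}
Any linear map satisfying this equation factors through $\Tor_1^{\cO}(k,k)=0$. So $s=0$.

Two such braidings satisfy $\beta'_{Y,X}=(\id+\kappa s_{X,Y})\beta_{Y,X}$ for a natural endomorphism $s_{X,Y}$ of $X\otimes Y$ in $\cT$. The hexagon axiom gives
\[
s_{X\otimes X',Y}=\id\otimes s_{X',Y}+(\id\otimes\beta_{Y,X'})(s_{X,Y}\otimes\id)(\id\otimes\beta_{Y,X'})^{-1}.
\]
Fix $y\in Y$, and define $\hat s\colon\cO\to Y$ by $\xi\otimes x\mapsto(\xi\otimes\id)s_{X,Y}(x\otimes y)$. Naturality of $\beta$ applied to the first term and \eqref{eq:slide} applied to the second show that $\hat s$ satisfies \eqref{eq:derivation}. Again $s=0$.
\end{proof}

\begin{remark}
Some restriction on $q$ is necessary. For $G_2$ at $q=\pm1$, a first order change in $q$ does not change the monoidal category \cite[\S3]{SS}, so Proposition \ref{prop:injective} fails there. Over $\mathbb{C}$, the only other parameters we exclude are those of order $4$ in types $B$, $C$, $F$, and $G$, and those of orders $3$ and $6$ in type $G$. We do not know the deformations of the tilting category at these parameters.
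\end{remark}

\end{document}
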